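\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title{On the complement of analytic sets\\ in compact complex manifolds}
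\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a connected analytic subset of a compact complex manifold $X'$ of dimension at least two. We prove that if $X=X'\setminus Z$ is not Hartogs, then either $Z$ is a fibre of a fibration over a curve, or $X$ is pseudoconcave and $Z$ contains no nef divisor, even in a very weak sense. This extends Feklistov's theorem on nef divisors from projective manifolds to all compact complex manifolds, proves his conjecture in the K\"ahler case, and gives a complete criterion on surfaces. In dimension at least three we show that there is no algebraic criterion valid for all effective divisors: a rational threefold over a number field can be Hartogs for one complex embedding of the field and fail to be Hartogs for another.
\end{abstract}

\section{Introduction}

This paper concerns the extension of holomorphic functions on Zariski open subsets of compact complex manifolds. Throughout, $X'$ is a compact connected complex manifold of dimension $n>1$, $Z\subset X'$ is a nonempty proper analytic subset, and $X:=X'\setminus Z$. A \textbf{fibration} is a holomorphic map $\phi\colon X'\to C'$ with connected fibres onto a smooth projective curve.

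\begin{definition}
The manifold $X$ is \textbf{Hartogs} if, whenever $K\subset X$ is compact and $X\setminus K$ is connected, every holomorphic function on $X\setminus K$ extends holomorphically to $X$.
\end{definition}

Our starting point is a question of Feklistov \cite{Fek25}.

\begin{question}
Let $Z$ be the connected support of an effective divisor $D$ on $X'$. How can one tell from $D$ whether $X$ is Hartogs?
\end{question}

Holomorphic functions near a smooth curve on a surface were studied by Grauert \cite{Grauert}, Suzuki \cite{Suzuki} and Ueda \cite{Ueda83}. In higher dimension, the known answers assume that $X'$ is K\"ahler and that $D$ has some positivity. Write $\kappa(D)$ for the Iitaka dimension and, when $D$ is nef, $\nu(D)$ for the numerical dimension.

\begin{itemize}
\item Ohsawa \cite{Ohsawa} proved that $X$ is Hartogs if $\OO(D)$ has a metric whose curvature along $Z$ is semipositive and not identically zero. Feklistov \cite{Fek24} proved the same for nef $D$ with $\nu(D)\geq2$.
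\item If $\OO(D)$ has a smooth semipositive metric, Koike proved that $X$ is Hartogs unless $D$ is proportional to a fibre of a fibration; see \cite{Koike22} and \cite[Theorem 1.4]{Koike25}.
\item If $X'$ is projective and $D$ is nef, Feklistov \cite{Fek25} proved that $X$ is not Hartogs exactly when $\kappa(D)=\nu(D)=1$. He deduced a criterion for all effective divisors on projective surfaces.
\end{itemize}

In \cite[Section 5]{Fek25} it is conjectured that the last theorem holds on compact K\"ahler manifolds, and it is suggested that Boucksom's divisorial Zariski decomposition could lead to the general case. A related dichotomy for weakly $1$-complete K\"ahler manifolds is due to Napier and Ramachandran \cite{NR}.

We remove the projective and K\"ahler assumptions altogether, and we replace nefness by either of two much weaker conditions.

Let $Y$ be a reduced irreducible compact complex space. Call a line bundle on $Y$ \emph{strictly effective} if it has a holomorphic section which vanishes somewhere but not everywhere. Let $\Eff^+(Y)\subset\Pic(Y)\otimes_\ZZ\RR$ be the set of nonempty finite sums of such bundles with positive real coefficients.

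\begin{definition}
A nonzero effective $\RR$-divisor $P$ on $X'$ is \textbf{weakly nef} if $-P|_Y\notin\Eff^+(Y)$ for every irreducible component $Y$ of $P$.
\end{definition}

For an integral divisor $D$ this just says that no $\OO_Y(-mD)$, $m>0$, is strictly effective, because a rational linear system with a positive real solution has a positive rational one. Nonzero effective nef divisors are weakly nef. So is the positive part of the divisorial Zariski decomposition of any effective divisor, unless it vanishes (Lemma \ref{examplesnef}).

\begin{definition}
The manifold $X$ is \textbf{pseudoconcave} if there is a smooth function $\varphi\colon X\to\RR$ such that all sets $\{\varphi\geq c\}$ are compact and, outside a compact set, $\partial\varphi\neq0$ and $\ddb\varphi$ has a positive eigenvalue on $\ker\partial\varphi$.
\end{definition}

On such a manifold all plurisubharmonic functions are constant (Remark \ref{liouville}). In the following theorem $Z$ may be disconnected and of any dimension.

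\begin{maintheorem}
Let $X'$ be a compact complex manifold, $\dim X'>1$, $Z$ a nonempty proper analytic subset, $X:=X'\setminus Z$. Assume at least one of the following:
\begin{enumerate}
\item[(a)] $Z$ contains the support of a weakly nef divisor;
\item[(b)] $X$ is not pseudoconcave.
\end{enumerate}
Then $X$ is not Hartogs if and only if there is a fibration $\phi\colon X'\to C'$ such that $\phi(Z)$ is finite and $Z$ contains a fibre of $\phi$. In that case every weakly nef divisor supported in $Z$ is a positive real combination of divisors $\phi^*p$, $p\in C'$.
\end{maintheorem}

For connected $Z$ this gives an alternative with no hypothesis: \emph{if $X$ is not Hartogs, then either $X$ is a proper fibration over an affine curve, or $X$ is pseudoconcave}. The two cases exclude each other. The first corollary contains the theorem of \cite{Fek25} and its conjectured K\"ahler version.

\begin{corollary}\label{cornef}
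Let $D$ be an effective nef divisor with support $Z$ on a compact complex manifold $X'$. Then $X$ is not Hartogs if and only if $D$ is semiample and $\kappa(D)=1$. If $X'$ is K\"ahler, this is also equivalent to $\kappa(D)=\nu(D)=1$.
\end{corollary}

The next two corollaries concern divisors that need not be nef.

\begin{corollary}\label{corzar}
Let $D$ be an effective divisor with connected support $Z$ on a compact complex manifold $X'$.
\begin{enumerate}
\item Suppose that the divisorial Zariski decomposition of $D$ has nonzero positive part, or that $X$ carries a nonconstant plurisubharmonic function. Then $X$ is not Hartogs if and only if $Z$ is a fibre of a fibration.
\item If $n=2$, then $X$ is not Hartogs if and only if $Z$ is a fibre of a fibration or has negative definite intersection matrix.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{corkah}
Let $(X',\omega)$ be compact K\"ahler, and let $D$ be an effective divisor whose support $Z$ has irreducible components $Z_i$. Let $\lambda$ be the largest eigenvalue of $Q=(Z_i\cdot Z_j\cdot\omega^{n-2})_{i,j}$. If $\lambda>0$, then $X$ is Hartogs. If $\lambda=0$, then $X$ is not Hartogs if and only if $\kappa(D)=1$.
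\end{corollary}

One would like to complete these statements to an algebro-geometric criterion for every effective divisor, at least on projective manifolds. We show that this is impossible as soon as $n\geq3$. For $\sigma\in\Aut(\CC)$, let $X^\sigma$ denote the conjugate of an algebraic variety $X$. Conditions expressed by intersection numbers, Iitaka or numerical dimensions, coherent cohomology, or the existence of morphisms do not distinguish a projective pair $(X',D)$ from its conjugates.

\begin{theorem}\label{thmA}
For every $n\geq3$ there are smooth rational $n$-folds $X_q$, $q\in\CC^*$, each the complement of a connected simple normal crossing divisor in a projective manifold, such that $X_q$ is defined over $\QQ(q)$, $X_q^\sigma\cong X_{\sigma(q)}$, and
\[
X_q\text{ is Hartogs}\iff |q|\neq1 .
\]
In particular, if $q^4-q^3-q^2-q+1=0$, then two of the four Galois conjugates of $X_q$ are Hartogs and two are not.
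\end{theorem}

It does not help to assume that $Z$ is smooth, or to know its whole formal neighbourhood.

\begin{theorem}\label{thmB}
For every $n\geq3$ there are a projective $n$-fold $X'$ and a smooth irreducible divisor $Z$, with $h^0(Z,\OO_Z(-mZ))=1$ for all $m\geq0$, such that $X$ is Hartogs and:
\begin{enumerate}
\item $X^\sigma$ is not Hartogs for some $\sigma\in\Aut(\CC)$;
\item $Z$ embeds in another projective manifold, with an isomorphic formal neighbourhood, so that the complement is not Hartogs.
\end{enumerate}
\end{theorem}

The proof of the Main Theorem uses neither Ueda theory nor vanishing theorems. As in \cite{Fek25}, we study the divisor of a holomorphic function $f$ defined near $Z$ and vanishing on it. If $f$ has no other zeros, a polynomial in $1/f$ can be corrected to a global map to $\PP^1$. If $f$ has other zeros, they force $Z$ to be negative, and we turn this negativity into pseudoconcavity.

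Section \ref{prelim} prepares these steps, and Section \ref{proof} proves the Main Theorem and its corollaries. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{examples}, using known results on blow-ups of the plane at nine points. Section \ref{final} discusses the sharpness of the hypotheses.

\section{Preliminaries}\label{prelim}

\subsection{Holomorphic functions near $Z$}

For an open neighbourhood $U$ of $Z$, the Mayer--Vietoris sequence of $X'=X\cup U$ contains
\begin{equation}\label{MV}
\OO(X)\oplus\OO(U)\longrightarrow\OO(U\setminus Z)\longrightarrow H^1(X',\OO_{X'}),
\end{equation}
and the last space is finite-dimensional.

For connected $Z$, the next lemma is a case of \cite[Lemma 1]{Fek25}, whose proof goes back to Andreotti and Hill \cite{AH}.

\begin{lemma}\label{criterion}
$X$ is Hartogs if and only if every holomorphic function on a connected open neighbourhood of $Z$ is constant.
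\end{lemma}

\begin{proof}
An open set $U\supset Z$ is connected if and only if $U\setminus Z$ is. So the compact sets in the definition of the Hartogs property are the complements of the connected open neighbourhoods $U$ of $Z$.

If $X$ is Hartogs, every $f\in\OO(U)$ extends to $X'$ and is therefore constant.

Conversely, let $\OO(U)=\CC$. By \eqref{MV}, the subring $A=\OO(X)$ has finite codimension in the domain $B=\OO(U\setminus Z)$. Hence $B$ is integral over $A$. If $A=\CC$, then $B=\CC$. Otherwise $A$ is infinite-dimensional, so for each $b\in B$ the linear map $A\to B/A$, $a\mapsto ab$, has a nonzero kernel. Thus $b$ is the restriction of a quotient of two elements of $A$. This meromorphic function on $X$ satisfies a monic equation over $A$. It is therefore locally bounded, hence holomorphic, and $b\in A$.
\end{proof}

\begin{lemma}\label{fibration}
Let $W\subset X'$ be a nonempty connected proper analytic subset which is the zero set of a holomorphic function $f$ on a neighbourhood $U$ of $W$. Then $W$ is a fibre of a fibration.
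\end{lemma}

\begin{proof}
Use \eqref{MV} with $W$ in place of $Z$. The images of $f^{-1},f^{-2},\dots$ in $H^1(X',\OO_{X'})$ are linearly dependent. So there are a nonconstant polynomial $p$ and functions $g\in\OO(X'\setminus W)$, $u\in\OO(U)$ with
\[
g=p(1/f)+u\quad\text{on }U\setminus W .
\]
The right-hand side tends to infinity along $W$. By Riemann's extension theorem applied to $1/g$, the function $g$ defines a holomorphic map $X'\to\PP^1$ with $g^{-1}(\infty)=W$. Since $W$ is connected, it is a fibre of the Stein factorization of $g$.
\end{proof}

\subsection{Weakly nef divisors}

The following argument is modelled on the usual proofs of Zariski's lemma and of the negativity lemma. It needs no intersection form.

\begin{lemma}\label{key}
Let $P$ be a weakly nef divisor with connected support $W$. Let $f\not\equiv0$ be holomorphic on a connected neighbourhood of $W$, with $f|_W=0$. Then $\dv(f)=cP$ near $W$ for some $c>0$.
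\end{lemma}

\begin{proof}
Write $P=\sum p_iY_i$ with $p_i>0$. Write $\dv(f)=\sum r_iY_i+T$, where $r_i>0$ and $T$ is effective and contains no $Y_i$. Put
\[
c=\min_i r_i/p_i,\qquad I=\{i\mid r_i=cp_i\}\neq\emptyset .
\]
For $i\in I$ we have, in $\Pic(Y_i)\otimes\RR$,
\[
-cP|_{Y_i}=T|_{Y_i}+\sum_{j\notin I}(r_j-cp_j)\,Y_j|_{Y_i}.
\]
The coefficients on the right are positive, and none of the divisors there contains $Y_i$. Each of these divisors restricts to a strictly effective bundle if it meets $Y_i$, and to the trivial bundle otherwise. As $P$ is weakly nef, none of them meets $Y_i$.

Since $W$ is connected, it follows that $I$ contains all indices, and then that $T$ is disjoint from $W$.
\end{proof}

Fix a Hermitian form $\omega$ on $X'$. An $\RR$-divisor is \emph{nef} if for every $\varepsilon>0$ its Bott--Chern class contains a smooth form $\geq-\varepsilon\omega$. It is \emph{modified nef} if for every $\varepsilon>0$ the class contains a current $\geq-\varepsilon\omega$ whose generic Lelong number along each prime divisor is zero. By Boucksom \cite[Section 3]{Boucksom}, an effective divisor $D$ on any compact complex manifold has a divisorial Zariski decomposition $D=P+N$, in which $0\leq N\leq D$ and the positive part $P$ is modified nef.

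We shall also use Gauduchon's theorem \cite{Gauduchon}. On a compact connected Hermitian manifold $(Y,\gamma)$ of dimension $d\geq1$ there is a smooth function $g>0$ with $\partial\bar\partial(g\gamma^{d-1})=0$, and the image of $u\mapsto\tr_\gamma\ddb u$ consists of the functions $v$ with $\int_Yvg\gamma^d=0$. Consequently
\begin{equation}\label{degree}
\deg M:=\int_Yc_1(M,h)\wedge g\gamma^{d-1}
\end{equation}
does not depend on the metric $h$ on the line bundle $M$, and it is positive if $M$ is strictly effective. Moreover, $M$ has a metric whose curvature has constant $\gamma$-trace, of the same sign as $\deg M$.

\begin{lemma}\label{examplesnef}
\begin{enumerate}
\item A nonzero effective $\RR$-divisor which is modified nef, in particular one which is nef, is weakly nef.
\item Assume that $\omega$ is K\"ahler or that $n=2$. Let $Z_i$ be distinct prime divisors, and suppose that the largest eigenvalue $\lambda$ of $Q=(Z_i\cdot Z_j\cdot\omega^{n-2})$ is nonnegative. Then $Q$ has a $\lambda$-eigenvector $(p_i)$ with all $p_i\geq0$, and $P=\sum p_iZ_i$ is weakly nef.
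\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be a component of the divisor $P$, and $\mu\colon\widetilde Y\to Y$ a resolution. Choose $\gamma$ and $g$ on $\widetilde Y$ as above. The linear form $M\mapsto\deg\mu^*M$ is positive on $\Eff^+(Y)$.

By Demailly's regularization theorem \cite{Dem92}, the currents in the definition of modified nefness can be taken with analytic singularities in codimension at least two. They can then be pulled back to $\widetilde Y$, which gives
\[
\deg\mu^*P\geq-\varepsilon\int_{\widetilde Y}\mu^*\omega\wedge g\gamma^{n-2}\qquad\text{for all }\varepsilon>0 .
\]
Hence $\deg\mu^*P\geq0$ and $-P|_Y\notin\Eff^+(Y)$.

(2) The matrix $Q$ is symmetric, with nonnegative entries off the diagonal. Replacing the entries of a vector by their absolute values does not decrease its Rayleigh quotient, so the required eigenvector exists. The $\omega$-degree on $Z_i$ is positive on $\Eff^+(Z_i)$, whereas $-P|_{Z_i}$ has degree $-\lambda p_i\leq0$.
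\end{proof}

\subsection{Negative divisors and pseudoconcavity}

\begin{remark}\label{liouville}
Let $X$ be pseudoconcave and $c\ll0$. The set $\{\varphi>c\}$ is diffeomorphic to $X$, hence connected. By the condition on the Levi form, each of its boundary points is the centre of a holomorphic disc whose other points lie in $\{\varphi>c\}$. A plurisubharmonic function on $X$ therefore attains its maximum over $\{\varphi\geq c\}$ at an interior point. Letting $c\to-\infty$, we see that it is constant.
\end{remark}

In this subsection $Z$ is a simple normal crossing divisor with components $Z_i$. Let $\deg_i$ be the degree \eqref{degree} on $(Z_i,\omega|_{Z_i})$. For a complex hyperplane $H$ in a tangent space of $X'$, let $\tr_H$ denote the $\omega$-trace of the restriction of a $(1,1)$-form to $H$.

On a single smooth component, passing from the sign of a Gauduchon degree to the sign of a curvature eigenvalue is a known device; see for instance \cite{Yang}. The work in the next proposition is at the crossings.

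\begin{proposition}\label{concave}
Let $R$ be an effective divisor with support $Z$ such that $\deg_iR\leq0$ for all $i$. Suppose that the inequality is strict for at least one $Z_i$ in each connected component of $Z$. Then $X$ is pseudoconcave.
\end{proposition}

\begin{proof}
\emph{Step 1: making all degrees negative.} Suppose that $\deg_jR<0$, and replace $R$ by $R-\varepsilon Z_j$ with $\varepsilon>0$ small and rational. The degree on $Z_j$ stays negative, the degrees on the other components meeting $Z_j$ strictly decrease, and the remaining degrees do not change. After finitely many such steps all degrees are negative. Taking a large multiple, we get an integral divisor $E=\sum e_iZ_i$ with
\[
e_i\geq2,\qquad\deg_i(E-Z_i)<0\qquad\text{for all }i .
\]

\emph{Step 2: the function $\varphi$.} Choose a metric on $\OO(E-Z_i)|_{Z_i}$ whose curvature has negative trace, and extend it to a smooth metric $h_i$ on $\OO(E-Z_i)$ over $X'$. Let $s_i$ be the canonical section of this bundle, and put $\varphi_i=\log|s_i|^2_{h_i}$. On $X$ we have $\ddb\varphi_i=\theta_i$, where $\theta_i$ is smooth on $X'$ and
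\begin{equation}\label{postrace}
\tr_{T_xZ_i}\theta_i>0\qquad(x\in Z_i).
\end{equation}
Define
\[
\varphi=\log\sum_ie^{\varphi_i},\qquad\lambda_i=e^{\varphi_i-\varphi},
\]
so that $\sum\lambda_i=1$. Each $E-Z_i$ has support $Z$, so $\varphi\to-\infty$ along $Z$. We have $\partial\varphi=\sum\lambda_i\partial\varphi_i$. Where $\partial\varphi\ne0$, the hyperplane $H=\ker\partial\varphi$ satisfies
\begin{equation}\label{trace}
\tr_H\ddb\varphi=\sum_i\lambda_i\tr_H\theta_i+\sum_i\lambda_i\bigl\|\partial\varphi_i|_H\bigr\|^2 .
\end{equation}

Fix $x\in Z$. Let $Z_1,\dots,Z_k$ be the components through $x$, and choose coordinates centred at $x$ with $Z_j=\{z_j=0\}$ for $j\leq k$. Up to smooth functions, $\varphi_i$ equals $\sum_{j\leq k}e_j\log|z_j|^2-\log|z_i|^2$ if $i\leq k$, and $\sum_{j\leq k}e_j\log|z_j|^2$ if $i>k$. Hence
\begin{equation}\label{grad}
\partial\varphi=\sum_{j\leq k}(e_j-\lambda_j)\frac{dz_j}{z_j}+O(1),\qquad e_j-\lambda_j\geq1 .
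\end{equation}
In particular $\partial\varphi\neq0$ at the points of $X$ near $Z$.

\emph{Step 3: the trace \eqref{trace} is positive near $Z$.} Suppose instead that it is nonpositive along a sequence of points of $X$ tending to some $x\in Z$. All estimates below are taken along this sequence. We may assume that $H\to H_\infty$ and that $\lambda_i\to\lambda_i^\infty$ for all $i$. The first sum in \eqref{trace} is bounded, so the second is bounded too:
\begin{equation}\label{bound}
\partial\varphi_j|_H=O(\lambda_j^{-1/2})\qquad\text{for all }j .
\end{equation}

Take $i$ with $\lambda_i^\infty>0$. Then $i\leq k$, since $\lambda_j=O(|z_1|^2)$ for $j>k$. For $j\leq k$, the number $\lambda_j$ is comparable to $\lambda_j/\lambda_i$, and hence to $|z_i/z_j|^2$. Put $a_j=(dz_j/z_j)|_H$. By \eqref{bound},
\[
a_j-a_i=(\partial\varphi_i-\partial\varphi_j)|_H+O(1)=O(\lambda_j^{-1/2})=O(|z_j/z_i|).
\]
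So $z_ia_j=dz_i|_H+o(1)$ for all $j\leq k$. Restricting \eqref{grad} to $H$ and multiplying by $z_i$, we obtain
\[
0=\Bigl(\sum_{j\leq k}(e_j-\lambda_j)\Bigr)dz_i|_H+o(1).
\]
Thus $H_\infty=T_xZ_i$ for every $i$ with $\lambda_i^\infty>0$. By \eqref{postrace}, the first sum in \eqref{trace} has a positive limit. The second sum is nonnegative, and we have a contradiction.

A Hermitian form with positive trace has a positive eigenvalue, so $X$ is pseudoconcave.
\end{proof}

\section{Proof of Main Theorem}\label{proof}

Suppose first that $\phi\colon X'\to C'$ is a fibration with $\phi(Z)$ finite. Choose $a\in C'\setminus\phi(Z)$. The connected neighbourhood $\phi^{-1}(C'\setminus\{a\})$ of $Z$ carries nonconstant holomorphic functions, so $X$ is not Hartogs by Lemma \ref{criterion}.

Let $P$ be a weakly nef divisor supported in $Z$. Each connected component $P_0$ of $P$ is weakly nef, and its support is mapped to a point $p$. Apply Lemma \ref{key} to $t\circ\phi$, where $t$ is a local coordinate centred at $p$. We get $\phi^*p=cP_0$ near $\Supp P_0$, and hence everywhere, because the fibre is connected. This proves the last assertion of the theorem.

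Now suppose that $X$ is not Hartogs. By Lemma \ref{criterion}, there is a nonconstant holomorphic function $f$ on a connected neighbourhood of $Z$. It is constant on each connected component $W$ of $Z$, and we put $f_W=f-f(W)$. Call $W$ \emph{isolated} if it is the whole zero set of $f_W$ in some neighbourhood of $W$.

It suffices to find one isolated component $W$. Indeed, Lemma \ref{fibration} then gives a fibration $\phi$ with $W=\phi^{-1}(p)$. The image of any other component of $Z$ is a connected analytic subset of $C'$ which misses $p$, so it is a point.

\subsection{Case (a)}

Let $P$ be a weakly nef divisor supported in $Z$. We may assume that its support is connected, and so lies in a connected component $W$ of $Z$. By Lemma \ref{key}, the zero set of $f_W$ coincides with $\Supp P$ near $\Supp P$. Since $f_W$ vanishes on $W$, the set $\Supp P$ is open and closed in $W$. Hence $W=\Supp P$, and $W$ is isolated.

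\subsection{Case (b)}

By Hironaka's theorem, there is a modification of $X'$ which is an isomorphism over $X$ and in which the preimage of $Z$ is a simple normal crossing divisor. Its fibres are connected, so the connected components of $Z$ and of its preimage correspond, and isolated components correspond to isolated ones. We may therefore assume that $Z$ is a simple normal crossing divisor.

Suppose that no component is isolated. Near each connected component $W$, write $\dv(f_W)=R_W+T_W$, where $R_W$ has support $W$, and $T_W$ is effective with no component in $W$. Since $W$ is not isolated, $T_W$ meets $W$. Put $R=\sum_WR_W$. For $Z_i\subset W$ we have
\[
\deg_iR=-\deg_iT_W\leq0,
\]
with strict inequality if $T_W$ meets $Z_i$. By Proposition \ref{concave}, $X$ is pseudoconcave, contrary to (b). This completes the proof of the Main Theorem. \qed

\subsection{Proofs of the corollaries}

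\begin{proof}[Proof of Corollary \ref{corzar}]
In (1), hypothesis (a) holds by Lemma \ref{examplesnef}(1), or hypothesis (b) holds by Remark \ref{liouville}.

In (2), if the intersection matrix is not negative definite, then (a) holds by Lemma \ref{examplesnef}(2). If it is negative definite, then $Z$ contracts to a point of a normal surface \cite{Grauert}. There are nonconstant holomorphic functions near this point, so $X$ is not Hartogs by Lemma \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corkah}]
We omit the factor $\omega^{n-2}$ from intersection numbers. Let $\lambda\geq0$ and take $P$ as in Lemma \ref{examplesnef}(2).

If $X$ is not Hartogs, then $P$ is a combination of fibres of a fibration $\phi$ which contracts every $Z_i$. So $\lambda p_i=P\cdot Z_i=0$ for all $i$, and $\lambda=0$. Moreover $\phi^*p\leq mD\leq\phi^*H$ for some point $p$, some $m>0$ and some divisor $H$ on $C'$. Hence $\kappa(D)=1$.

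Conversely, let $\lambda=0$ and $\kappa(D)=1$. There is a nonconstant meromorphic function $g$ whose polar divisor $M_0$ is supported in $Z$. For general $c\in\CC$, the zero divisor $M$ of $g-c$ contains no $Z_i$. Hence
\begin{equation}\label{moving}
M_0\cdot Z_i=M\cdot Z_i\geq0\qquad\text{for all }i .
\end{equation}
It follows that $M_0\cdot M_0\geq0$. Since $Q$ is negative semidefinite, $M_0$ lies in its kernel, and all the numbers \eqref{moving} vanish. So $M$ is disjoint from $Z$, and $1/(g-c)$ is a nonconstant holomorphic function on the connected neighbourhood $X'\setminus\Supp M$ of $Z$. By Lemma \ref{criterion}, $X$ is not Hartogs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cornef}]
By Lemma \ref{examplesnef}(1) and the Main Theorem, $X$ is not Hartogs if and only if $mD=\phi^*H$ for some $m>0$, some fibration $\phi$ and some effective divisor $H\neq0$ on $C'$. By Stein factorization, this means that $D$ is semiample with $\kappa(D)=1$. In the K\"ahler case it also implies $\nu(D)=1$.

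Conversely, let $X'$ be K\"ahler and $\kappa(D)=\nu(D)=1$. From $D\cdot D=0$ and $D\cdot Z_i\geq0$ we get $D\cdot Z_i=0$ for all $i$. With $M_0$ as in the previous proof, this gives $D\cdot M_0=0$. So the numbers \eqref{moving} vanish again, and $X$ is not Hartogs.
\end{proof}

\section{Examples}\label{examples}

We now prove Theorems \ref{thmA} and \ref{thmB}. It is enough to take $n=3$. Indeed, by Lemma \ref{criterion}, replacing $(X',Z)$ by $(X'\times\PP^{n-3},Z\times\PP^{n-3})$ does not affect the Hartogs property, and it preserves the other assertions.

Both constructions start from a smooth or irreducible nodal plane cubic. Blow up nine smooth points of it in succession, obtaining a surface $S$ and the strict transform $C\subset S$. Then $K_S\sim-C$, and $N:=\OO_C(C)$ has degree zero. A nontrivial line bundle of degree zero on $C$ has $H^0=H^1=0$.

If $N$ has finite order $m$, then $|mC|$ is a pencil without base points, the classical \emph{Halphen pencil}. This follows from $H^1(S,\OO_S)=0$ and the sequences
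\[
0\to\OO((k-1)C)\to\OO(kC)\to N^k\to0,\qquad1\leq k\leq m .
\]

\subsection{A nodal cubic: proof of Theorem \ref{thmA}}

Parametrize the smooth locus of the cubic $xyz=x^3-y^3$ by $t\mapsto(t:t^2:1-t^3)$, $t\in\CC^*$. The rule $\sum n_j[t_j]\mapsto\prod t_j^{n_j}$ defines a homomorphism $\chi\colon\Pic(C)\to\CC^*$ which is an isomorphism on $\Pic^0(C)$. The parameters of three collinear points have product $1$, so $\chi(\OO_C(1))=1$.

Blow up the eight points with $t^9=1$, $t\neq1$. They form a subscheme defined over $\QQ$. Then blow up the point $t=q$ of the strict transform, with exceptional curve $E$. Call the resulting surface $S=S_q$. We have $\chi(N)=q^{-1}$. Put
\[
A=C+E,\qquad L=\OO_S(A-2C).
\]
The divisor $A$ is the pull-back of an irreducible curve of self-intersection $1$. So it is nef and big, with $A^2=A\cdot C=1$ and
\begin{equation}\label{LA}
L\cdot A=-1 .
\end{equation}

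Let $V_q\to S_q$ be the $\PP^1$-bundle which compactifies the total space of $L^{-1}$. Let $\Gamma_q$ be the copy of $C$ in the zero section, and define
\[
X_q:=V_q\setminus\Gamma_q .
\]
This threefold is rational and defined over $\QQ(q)$, and $X_q^\sigma\cong X_{\sigma(q)}$. A log resolution of $\Gamma_q$ presents it as the complement of a connected simple normal crossing divisor.

A holomorphic function near $\Gamma_q$ has a Taylor expansion along the fibres, whose $k$-th coefficient is a section of $L^k$ near $C$. Conversely, each such section defines a function near $\Gamma_q$. By Lemma \ref{criterion}, $X_q$ is Hartogs if and only if
\begin{equation}\label{cond}
H^0(U,\OO_S)=\CC\quad\text{and}\quad H^0(U,L^k)=0\ \text{ for all }k\geq1
\end{equation}
for every connected neighbourhood $U$ of $C$ in $S$.

We use two known results.

\begin{proposition}\label{known}
\begin{enumerate}
\item If $|q|\neq1$, there are a neighbourhood $U$ of $C$ and a strictly plurisubharmonic function on $U\setminus C$ which tends to $+\infty$ along $C$.
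\item If $|q|=1$, then $\OO_S(C)=K_S^{-1}$ has a smooth metric with semipositive curvature.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Ueda's theorem \cite[Theorem 1]{Ueda91}; see also \cite[Theorem 1.6]{Koike17}. Part (2) follows from the Halphen pencil if $q$ is a root of unity, and is \cite[Theorem 1.3(C)]{CFSTZ} otherwise.
\end{proof}

\begin{remark}
For algebraic $q$ the preprint \cite{CFSTZ} is not needed. If $|q|=1$ and $q$ is not a root of unity, then $|q^m-1|\geq m^{-c}$ for some $c$ and all $m\geq2$, by \cite[Theorem 3.1]{Baker}. Under this condition (2) is Koike's theorem \cite[Theorem 1.1(i)]{Koike17}.
\end{remark}

\paragraph{Case $|q|\neq1$.}
We check \eqref{cond}. A nonconstant holomorphic function on $U$, minus its value on $C$, would give a nonzero section of some $N^{-j}$ with $j\geq1$. This is impossible, since $N$ is not torsion.

Let $0\neq s\in H^0(U,L^k)$ with $k\geq1$. By Proposition \ref{known}(1), the surface $Y=S\setminus C$ is strongly pseudoconvex. Hence $Y$ is holomorphically convex, so that $\OO(Y)$ is infinite-dimensional, and the higher cohomology groups of coherent sheaves on $Y$ are finite-dimensional \cite{AG}. By Serre duality \cite{Serre}, $H^1_c(Y,L^k)$ is finite-dimensional as well.

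Let $\eta$ be a smooth function with compact support in $U$, equal to $1$ near $C$. The linear map
\[
\OO(Y)\to H^1_c(Y,L^k),\qquad g\mapsto[\bar\partial(\eta gs)],
\]
has a nonzero element $g$ in its kernel. Write $\bar\partial(\eta gs)=\bar\partial v$, with $v$ compactly supported in $Y$. Then $(\eta gs-v)/g$ is a meromorphic section of $L^k$ on $Y$ which equals $s$ near $C$. Therefore $L^k\cong\OO_S(G-B)$, where $G$ and $B$ are effective and $B$ is disjoint from $C$.

Write the class of $B$ in terms of the line class and the nine exceptional classes. We see that $\chi(\OO_C(B))$ is a root of unity times $q^{-B\cdot E}$. But $\OO_C(B)$ is trivial and $|q|\neq1$, so $B\cdot E=0$. Thus $B\cdot A=0$ and $kL\cdot A=G\cdot A\geq0$, contrary to \eqref{LA}. Hence $X_q$ is Hartogs.

\paragraph{Case $|q|=1$.}
Let $h$ be a smooth metric on $\OO(C)$ with curvature $\theta\geq0$. Let $\rho=e^{-\psi}$ be the squared norm of the canonical section, so that $\theta=\ddb\psi$ off $C$.

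We first show that the level sets of $\rho$ near $C$ are Levi-flat, as Brunella \cite{Brunella} did for smooth cubics. Put $\beta=\ii\partial\psi\wedge\bar\partial\psi$. Since $C^2=0$ and $\theta\geq0$, we have $\theta^2=0$ pointwise. By Stokes' theorem,
\[
0=\int_S\ddb\rho\wedge\theta=\int_{S\setminus C}\rho\,\beta\wedge\theta ,
\]
so $\beta\wedge\theta=0$. Thus the semipositive form $\theta$ vanishes on $\ker\partial\psi$, and $\theta=g\beta$ with $g\geq0$ wherever $\partial\psi\neq0$.

Locally $C$ is given by $z_1=0$ or $z_1z_2=0$, so $|\partial\psi|^2\geq c\rho^{-1/2}$ near $C$ for some $c>0$. As $\theta$ is bounded, $g=O(\rho^{1/2})$. Let $U=\{\rho<\varepsilon\}$ with $\varepsilon$ small. On $U\setminus C$ we get
\[
\ddb\rho=\rho(1-g)\beta\geq0,\qquad
-\theta+\ddb\rho^{1/4}=\Bigl(-g+\rho^{1/4}\bigl(\tfrac1{16}-\tfrac g4\bigr)\Bigr)\beta\geq0 .
\]
By the first inequality, $-\log(\varepsilon-\rho)$ is a smooth plurisubharmonic exhaustion of $U$. By the second, the continuous metric $h^{-1}\exp(-\rho^{1/4})$ on $\OO_U(-C)$ has plurisubharmonic local weights off $C$, and hence on all of $U$.

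By Kodaira's lemma, $mA\sim A_1+B_1$ for some $m>0$, with $A_1$ very ample and $B_1$ effective. Choose a point $x\notin B_1$ in the component of $U$ containing $C$. Put $k=3m$, so that
\[
kL-K_S\sim A_1+2A_1+3B_1+(2k-1)(-C).
\]
Give the four summands, in order, a Fubini--Study metric, the square of the singular metric defined by the sections of $A_1$ vanishing at $x$, the singular metric of the divisor $3B_1$, and a power of the metric just constructed.

The curvature current of the product metric dominates a K\"ahler form, and $x$ is an isolated point of the zero set of its multiplier ideal $\mathcal I$. Nadel's vanishing theorem on weakly pseudoconvex K\"ahler manifolds \cite[Theorem 5.11]{Dem12} gives $H^1(U,L^k\otimes\mathcal I)=0$. So $L^k$ has a section on $U$ which does not vanish at $x$. Thus \eqref{cond} fails, and $X_q$ is not Hartogs.

\medskip
Finally, $q^4-q^3-q^2-q+1$ is irreducible modulo $2$, hence over $\QQ$. Its roots satisfy $q+q^{-1}=(1\pm\sqrt{13})/2$. One of these values exceeds $2$ and the other lies in $(-2,2)$, so exactly two roots have modulus one. This proves Theorem \ref{thmA}. \qed

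\subsection{A smooth cubic: proof of Theorem \ref{thmB}}

Let $C$ be a Weierstrass cubic over $\QQ$ without complex multiplication, and let $T\subset C^9$ be the set of $9$-tuples of distinct points. For $t\in T$, let $S_t$ be the corresponding blow-up and $N_t$ the normal bundle of $C$. Let $\Gamma_t\subset S_t\times C$ be the diagonal of $C\times C$. Let $X'_t$ be the blow-up of $S_t\times C$ along $\Gamma_t$, with exceptional divisor $Z_t$. Then
\[
X_t:=X'_t\setminus Z_t=(S_t\times C)\setminus\Gamma_t .
\]
A \emph{retraction} will mean a holomorphic map $r$ from a neighbourhood of $C$ in $S_t$ to $C$ with $r|_C=\mathrm{id}$.

\begin{lemma}\label{retraction}
Suppose that $N_t$ is not torsion. Then $X_t$ is not Hartogs if and only if a retraction exists.
\end{lemma}

\begin{proof}
We apply Lemma \ref{criterion} to $\Gamma_t$. Let $\Delta\subset C$ be a small disc around the origin, with its flat coordinate. If $r$ is a retraction, then $(s,c)\mapsto c-r(s)\in\Delta$ is a nonconstant holomorphic function near $\Gamma_t$.

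Conversely, let $f\not\equiv0$ be holomorphic on a connected neighbourhood of $\Gamma_t$ and vanish on $\Gamma_t$. The hypersurface $\Sigma=\{(s,c)\in C\times C\mid c-s\in\Delta\}$ is isomorphic to $C\times\Delta$, so $f|_\Sigma=g(c-s)$ for some $g\in\OO(\Delta)$. If $g$ were zero, the leading term of $f$ along $\Sigma$ would give a nonzero section of some $N_t^{-j}$ with $j\geq1$. So $g$ has finite order $m\geq1$ at the origin.

Let $\xi$ be a nonzero invariant vector field on the second factor, and put $F=\xi^{m-1}f$. Along $\Gamma_t$ we have $F=0$ and $\xi F\neq0$. By the implicit function theorem, $\{F=0\}$ is, near $\Gamma_t$, the graph of a retraction.
\end{proof}

The next lemma is a variant for retractions of the theorem of Filip and Tosatti \cite{FT}, by which $C\subset S_t$ has no holomorphic tubular neighbourhood for a dense $G_\delta$ set of $t$. We follow their idea of combining non-isotrivial Halphen pencils with Baire's theorem. Koike \cite{Koike24} found a similar instability for line bundles.

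\begin{lemma}\label{baire}
The set of $t\in T$ for which a retraction exists is meagre.
\end{lemma}

\begin{proof}
On the total space of the family $(S_t)_{t\in T}$, choose a Hermitian metric and a continuous function $\delta\geq0$ with zero set $C\times T$. Let $R_k$ be the set of $t$ for which there is a retraction $r$ defined on $S_t\cap\{\delta<1/k\}$ with $|dr|\leq k$. The set in question is $\bigcup_kR_k$. Each $R_k$ is closed, by the Arzel\`a--Ascoli theorem applied in local product charts of the family. So it suffices to find a dense set of $t$ with no retraction.

Take $t$ such that $t_1,\dots,t_8$ are linearly independent over $\ZZ$ and $t_1+\dots+t_9$ is torsion. Such $t$ are dense. The bundle $N_t$ is torsion, so the Halphen pencil gives an elliptic fibration of $S_t$ with a fibre supported on $C$.

Let $B$ be a curve disjoint from $C$, of class $dH-\sum m_jE_j$ in the standard basis. Since $\OO_C(B)$ is trivial, $\sum m_j=3d$ and $\sum m_jt_j=0$. Hence $\sum_{j\leq8}(m_j-m_9)t_j$ is torsion. So all $m_j$ are equal, and $B^2=0$. It follows that every fibre is irreducible.

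Suppose that $r$ is a retraction. A smooth fibre close to $C$ is homologous, within the domain of $r$, to a positive multiple of $C$. So $r$ maps it onto $C$, and it is isogenous to $C$. The $j$-invariant of the fibration thus takes only countably many values on an open set, and is constant. This constant is not zero, because $C$ has no complex multiplication.

By Kodaira's classification \cite[Chapter V]{BHPV}, a nodal fibre requires $j=\infty$ and a cuspidal fibre requires $j=0$. Hence all fibres are supported on smooth elliptic curves, and $S_t$ has Euler characteristic $0$. But its Euler characteristic is $12$.
\end{proof}

We also need two theorems of Arnold \cite{Arnold}; see also \cite[Section 2.2]{FT}. If $N_t$ is not torsion, the formal neighbourhood of $C$ in $S_t$ is isomorphic to that of the zero section of $N_t$, by an isomorphism which is the identity on $C$. If $N_t$ is Diophantine, a condition of full measure in $\Pic^0(C)$, the same holds for analytic neighbourhoods. In particular, a retraction exists for almost every $t\in T$.

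Call $t\in T$ \emph{generic} if it lies on no proper subvariety defined over $\QQ$. The generic points form a residual set of full measure, and $N_t$ is not torsion for them. They correspond to the embeddings $\QQ(T)\hookrightarrow\CC$, so $\Aut(\CC)$ permutes them transitively.

Choose a generic $t$ with no retraction and a generic $t'$ with a retraction. By Lemma \ref{retraction}, $X_t$ is Hartogs and its conjugate $X_{t'}$ is not. This proves (1).

For (2), replace $S_t$ by the ruled surface $S^0$ which compactifies the total space of $N_t$, with $C$ as the zero section. By formal linearization, the diagonal curves in $S_t\times C$ and $S^0\times C$ have isomorphic formal neighbourhoods. The same is then true of the exceptional divisors of their blow-ups. The ruling of $S^0$ is a retraction, so the new complement is not Hartogs, by the first paragraph of the proof of Lemma \ref{retraction}.

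Finally, the conormal bundle of $\Gamma_t$ is $\Omega^1_{S_t}|_C$, which splits as $\OO_C\oplus N_t^{-1}$ because $H^1(C,N_t^{-1})=0$. Hence
\[
h^0(Z_t,\OO_{Z_t}(-mZ_t))=\sum_{j=0}^mh^0(C,N_t^{-j})=1 .
\]
This proves Theorem \ref{thmB}. \qed

\section{Sharpness of the hypotheses}\label{final}

\paragraph{Normal bundles.}
For a smooth irreducible divisor, weak nefness is the weakest condition on the normal bundle that yields the conclusion of the Main Theorem. Indeed, let $N$ be a line bundle on a compact connected manifold $Z$ such that $N^{-m}$ is strictly effective for some $m>0$. Embed $Z$ as the zero section in the $\PP^1$-bundle compactifying $N$. A nonzero section of $N^{-m}$ is a nonconstant function near $Z$, so the complement is not Hartogs. Yet $Z$ is not a fibre, because $N$ is not torsion. Theorem \ref{thmB} shows that algebraic criteria already fail when every $N^{-m}$ has only one section up to scalars.

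\paragraph{Zariski decompositions.}
On a projective surface, the Hartogs property is determined by the positive part of $D$ \cite[Section 5]{Fek25}. In higher dimension the negative part matters too. Let $\mathbb F_1$ be the blow-up of $\PP^2$ at a point, with exceptional curve $e$. On $X'=\PP^1\times\mathbb F_1$ put $F=\{\infty\}\times\mathbb F_1$ and $G=\PP^1\times e$. Both $F$ and $F+G$ have positive part $F$, which is semiample with $\kappa(F)=1$. By the Main Theorem, $X'\setminus F$ is not Hartogs, while $X'\setminus(F\cup G)$ is.

\paragraph{The remaining case.}
Suppose that $n\geq3$ and that both (a) and (b) fail. By analogy with surfaces, one might expect that $X$ fails to be Hartogs only if $Z$ is contracted to a point by a nonconstant rational map defined along $Z$. The non-Hartogs members of the conjugate pairs in Theorems \ref{thmA} and \ref{thmB} admit no such map, since their Hartogs conjugates would then admit one too. We do not give a criterion in this case beyond Lemma \ref{criterion}. The two theorems show that any such criterion must be transcendental and must use more than the formal neighbourhood of $Z$.

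\end{document}
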